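\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\HH}{\mathcal H}
\newcommand{\B}{\mathbf B}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Non-uniqueness of Bergman log-flat structures]{Bergman Logarithmic Flatness Without Transverse Symmetry, and the Failure of Global CR Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct compact strictly pseudoconvex CR manifolds that are Bergman logarithmically flat, are not spherical, and carry no nonzero CR vector field. For every $p\geq2$, the circle bundle of one polarized locally homogeneous manifold of dimension $2p$ carries $p$ inequivalent logarithmically flat CR structures on its contact distribution. In the K\"ahler setting, we prove that logarithmic flatness is preserved by parabolic induction. It therefore holds on every smooth Schubert variety of simply laced type, and on Fano manifolds of Picard number one with no metric of constant scalar curvature.
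\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Logarithmic flatness and the uniqueness problem}

Let $\Omega\subset\C^N$ be a smoothly bounded strictly pseudoconvex domain with defining function $\varrho>0$. By Fefferman \cite{Fef}, its Bergman kernel on the diagonal has the form
\[
\phi\,\varrho^{-N-1}+\psi\log\varrho,\qquad \phi,\psi\in C^\infty(\overline\Omega).
\]
The boundary is \emph{Bergman logarithmically flat}, or \emph{log-flat}, if $\psi$ vanishes on it to infinite order. This is a local condition on the CR structure. Ramadanov conjectured that it characterizes spherical boundaries.

For domains in complex manifolds the conjecture is false. Engli\v s--Zhang \cite{EZ} showed that homogeneous circle bundles over compact Hermitian symmetric spaces are log-flat. Further examples were found by Loi--Mossa--Zuddas \cite{LMZ}, Xiao \cite{Xiao} and Ebenfelt--Xiao--Xu \cite{EXX1,EXX2}. For circle bundles there is a complete criterion. Let $(M,\omega;L,h)$ be a compact polarized manifold of dimension $n$, and let
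\begin{equation}\label{eq:tyz}
\mathcal B_k^M\sim\Big(\frac k{2\pi}\Big)^n\sum_{j\geq0}a_jk^{-j}
\end{equation}
be the expansion of the Bergman function of $L^k\otimes K_M$.

\begin{theorem}[\cite{EXX1}]\label{thm:exx}
The unit circle bundle of $(L^*,h^*)$ is log-flat if and only if $a_j\equiv0$ for all $j\geq n+2$. This holds whenever $\omega$ is locally homogeneous.
\end{theorem}

The next question is whether a log-flat structure is unique. Lu--Shi \cite{LS} proved local rigidity on compact Hermitian symmetric spaces under deformations of $h$. The Szeg\H o counterpart is due to Lu--Tian \cite{LT} and Loi--Palmieri--Zuddas \cite{LPZ}. Lu--Shi conjecture that local rigidity holds on every polarized manifold, and that global rigidity holds on compact Hermitian symmetric spaces.

All these results keep the circle action. To our knowledge, every previously known compact non-spherical log-flat CR manifold has a transverse symmetry. Two questions therefore arise. Must a compact log-flat CR manifold be spherical or Sasakian? Can a log-flat circle bundle be deformed, as a CR manifold, into a different log-flat one?

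\subsection{The main results}

We answer the first question negatively and the second affirmatively.

\begin{theorem}\label{thm:main}
For every $p\geq2$ there are a compact polarized locally homogeneous K\"ahler manifold $M$ of dimension $2p$, with unit circle bundle $S$, and a continuous family $J_t$, $0\leq t<1$, of strictly pseudoconvex CR structures on the contact distribution of $S$, with the following properties.

(i) $J_0$ is the standard structure, and each $(S,J_t)$ bounds a strictly pseudoconvex domain in a complex manifold.

(ii) The manifolds $(S,J_t)$ are nowhere spherical and pairwise CR inequivalent.

(iii) For $t>0$, $(S,J_t)$ has no nonzero CR vector field. In particular it is not Sasakian.

(iv) $J_t$ is log-flat if and only if
\[
t\in\Big\{0,\ \frac12,\ \frac23,\ \dots,\ \frac{p-1}p\Big\}.
\]
For all other $t$, the coefficient $\psi$ vanishes nowhere on $S$.
\end{theorem}

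Here $M$ is a $\PP^{p-1}$-bundle over the product of a compact ball quotient and a compact curve. The smallest example has real dimension $9$.

The mechanism differs from that of the homogeneous circle bundles, where the Fourier coefficients of the kernel are polynomial by Riemann--Roch. We compute the Bergman kernel of a bounded domain $\Omega_t\subset\C^{2p+1}$ exactly. Its coefficients form a rational function with one pole, which moves with $t$ and produces the logarithm. The logarithm disappears exactly when this pole meets a zero of Harish-Chandra's formal degree.

\begin{remark}
Our hypersurfaces are noncompact real forms of one series in the classification of compact homogeneous CR manifolds by Alekseevsky--Spiro \cite{AS}. Computing Bergman kernels from characters and formal degrees is a standard method for Ol'shanski\u\i\ semigroups; see Kr\"otz \cite{Kr}. That setting corresponds to $p=1$, where the pole never cancels.
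\end{remark}

\subsection{An extension to K\"ahler metrics}

The compact counterpart of the formal degree is Weyl's dimension polynomial. It gives a general construction of log-flat circle bundles. Following \cite{EXX2}, we call a K\"ahler metric log-flat if $a_j\equiv0$ for $j\geq n+2$.

Let $\mathbf G$ be a connected complex reductive group, and let $P=RU$ be a parabolic subgroup with Levi factor $R$. Choose a compact form $\mathbf G_c$ such that $R_c=\mathbf G_c\cap R$ is a compact form of $R$. Let $(F,\omega_F;A,h)$ be a compact polarized manifold. Suppose that $R$ acts holomorphically on $(F,A)$ and that $R_c$ preserves $h$, and let $U$ act trivially. On $Y=\mathbf G\times_PF$, the line bundle $\mathcal A=\mathbf G\times_PA$ has a unique $\mathbf G_c$-invariant metric extending $h$. Let $\omega_Y$ be its curvature.

\begin{theorem}\label{thm:induction}
If $\omega_F$ is log-flat, then $\omega_Y$ is log-flat on the open set where it is positive.
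\end{theorem}

\begin{corollary}\label{cor:schubert}
Let $\mathbf G$ be semisimple of simply laced type, and polarize a flag manifold of $\mathbf G$ by an invariant positive Hermitian line bundle. The induced metric on every smooth Schubert variety is log-flat.
\end{corollary}

\begin{corollary}\label{cor:picard}
Every smooth projective horospherical variety of Picard number one carries a polarized log-flat metric. The non-homogeneous ones, which include odd symplectic Grassmannians, carry no K\"ahler metric of constant scalar curvature.
\end{corollary}

The blow-up of $\PP^n$ at a point, treated by direct integration in \cite[Appendix A]{LS}, is a special case of Corollary~\ref{cor:schubert}.

We do not settle the two conjectures of \cite{LS}, nor Ramadanov's conjecture in $\C^N$. Section~\ref{sec:discussion} explains how our results bear on them.

\subsection{The organization of the proof}

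Section~\ref{sec:pre} states the results that we quote. Section~\ref{sec:orbits} constructs the domains $\Omega_t$ and the structures $J_t$. Section~\ref{sec:kernel} computes the Bergman kernel of $\Omega_t$. Section~\ref{sec:quotients} passes to compact quotients and proves Theorem~\ref{thm:main}. Section~\ref{sec:induction} proves Theorem~\ref{thm:induction} and its corollaries.

\section{Preliminaries}\label{sec:pre}

\subsection{Bergman kernels}

We use the following localization theorem.

\begin{theorem}[Engli\v s \cite{En}]\label{thm:local}
Let $\Omega\subset\C^N$ be bounded and pseudoconvex. Let $\Omega'\subset\Omega$ be a smoothly bounded strictly pseudoconvex domain that agrees with $\Omega$ near a boundary point $q$. Then the difference of their Bergman kernels on the diagonal is smooth up to the boundary near $q$.
\end{theorem}

The expansion \eqref{eq:tyz} holds in every $C^l$ norm. In local coordinates, each $a_j$ is a universal polynomial in the derivatives of the metric and the reciprocal of its determinant \cite{DLM,EXX1}.

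\subsection{Square-integrable representations and lattices}\label{sub:rep}

Let $G$ be a connected linear semisimple Lie group, and let $\pi$ be an irreducible unitary representation with a nonzero square-integrable matrix coefficient. Then
\begin{equation}\label{eq:schur}
\int_G|\langle\pi(g)f,e\rangle|^2\,dg=d(\pi)^{-1}\|f\|^2\|e\|^2
\end{equation}
for all vectors $f$ and $e$. If $\pi$ is a highest weight representation with infinitesimal character $\Lambda$, Harish-Chandra's formula \cite{HC} is
\begin{equation}\label{eq:degree}
d(\pi)=c_G\prod_{\alpha>0}|(\Lambda,\alpha)|,
\end{equation}
where $c_G>0$ depends only on the Haar measure.

By Borel \cite{B1,B2}, $G$ has a torsion-free cocompact lattice $\Gamma$. If $G$ has no compact factor, then in any finite-dimensional representation of $G$ every $\Gamma$-invariant vector or subspace is $G$-invariant. We refer to this as Borel density.

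\section{A family of homogeneous hypersurfaces}\label{sec:orbits}

In this section we describe the domains $\Omega_t$, their volume element, and the CR structure of their smooth boundary part.

\subsection{The domains}

Fix $p\geq2$ and put $N=2p+1$. Let $Z=(Z_{ik})$ be a complex matrix with $0\leq i\leq p$ and $k\in\{0,1\}$. The group
\[
G=\SU(1,p)\times\SU(1,1)
\]
acts by $Z\mapsto gZg'^{\,T}$, and hence on $\PP^N$. Let $K\subset G$ be the block diagonal maximal compact subgroup. With $I_{1,q}=\operatorname{diag}(1,-1,\dots,-1)$, set
\[
A(Z)=I_{1,1}Z^*I_{1,p}Z .
\]
The action of $G$ conjugates this $2\times2$ matrix by $g'^{\,T}$. For $Z_b=E_{00}+bE_{11}$, we have $A(Z_b)=\operatorname{diag}(1,|b|^2)$. Define
\[
\Omega_t=G\cdot\{[Z_b]:|b|^2<t\}\quad(0<t\leq1),\qquad X_t=G\cdot[Z_{\sqrt t}]\quad(0<t<1).
\]
Over $\Omega_1$ the eigenvalues of $A(Z)$ satisfy $\lambda_1>\lambda_2\geq0$. The function $x=\lambda_2/\lambda_1$ is $G$-invariant, with $\Omega_t=\{x<t\}$ and $X_t=\{x=t\}$.

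On the chart $Z_{00}=1$ we use the coordinates
\[
z_i=Z_{i0},\qquad w=Z_{01},\qquad y_i=Z_{i1}-z_iw\qquad(1\leq i\leq p).
\]
The group $K$ acts linearly in these coordinates, and transitively on each sphere in the $y$-space $\{z=w=0\}$. Let $H\subset K$ be the stabilizer of $[Z_b]$ for $b\neq0$. It does not depend on $b$.

For $\xi=(\zeta,\eta,u,v)\in\C\times\C\times\C^{p-1}\times\C^{p-1}$, consider the element
\[
\Big(\zeta E_{10}+\bar\zeta E_{01}+\sum_{i\geq2}\big(u_iE_{i0}+\bar u_iE_{0i}+v_iE_{i1}-\bar v_iE_{1i}\big),\ \ \eta E_{10}+\bar\eta E_{01}\Big)
\]
of $\g$. These elements form an $H$-invariant subspace $\m$. Put $\tau=(0,\operatorname{diag}(-\mathrm i/2,\mathrm i/2))$. This element commutes with $K$ and rotates $y$, and
\[
\g=\h\oplus\mathbb R\tau\oplus\m .
\]
Matrix multiplication gives
\begin{equation}\label{eq:tangent}
\xi\cdot Z_b=(\zeta+b\bar\eta)E_{10}+(\eta+b\bar\zeta)E_{01}+\sum_{i\geq2}(u_iE_{i0}+bv_iE_{i1}).
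\end{equation}

\begin{lemma}\label{lem:domain}
The action map $G\times_K\{|y|<1\}\to\PP^N$ is a diffeomorphism onto the open set $\Omega_1$. For $t<1$, the domain $\Omega_t$ is bounded in the chart $Z_{00}=1$. Every holomorphic $N$-form $f$ on $\Omega_t$ satisfies
\begin{equation}\label{eq:integration}
\|f\|^2=c\int_0^tx^{p-1}(1-x)^2\int_G\big|(g^*f)(Z_{\sqrt x})\big|^2\,dg\,dx,
\end{equation}
where $c>0$ depends only on $p$, and forms are identified with their coefficients in the chart.
\end{lemma}

\begin{proof}
The $\lambda_1$-eigenline of $A(Z)$ and its image under $Z$ determine the point of $G/K$. Hence the map is injective.

The real-linear map $(\zeta,\eta)\mapsto(\zeta+b\bar\eta,\eta+b\bar\zeta)$ has determinant $(1-|b|^2)^2$. By \eqref{eq:tangent}, the action map is therefore a local diffeomorphism. For $b\ne0$, the variables $v_i$ contribute the factor $|b|^{2p-2}$ to the volume element, and the variable $b$ contributes $\frac12dx\,d(\arg b)$. This proves \eqref{eq:integration}.

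By the Cartan decomposition, every entry of $g\in\SU(1,q)$ has modulus at most $|g_{00}|$. For $Z=gZ_bg'^{\,T}$ with $|b|^2<t$, it follows that
\begin{equation}\label{eq:bounds}
|Z_{00}|\geq(1-\sqrt t)\,|g_{00}g'_{00}|,\qquad|Z_{ik}|\leq2|g_{00}g'_{00}| .
\end{equation}
Thus $\Omega_t$ is bounded.
\end{proof}

\subsection{The CR structures}

Identify $X_t$ with $G/H$, and put $b=\sqrt t$. By \eqref{eq:tangent}, the complex tangent space at the base point is $\m$, for every $t$. Its complex structure is
\begin{equation}\label{eq:J}
J_t(\zeta,\eta,u,v)=\mathrm i\Big(\frac{(1+t)\zeta+2b\bar\eta}{1-t},\ \frac{(1+t)\eta+2b\bar\zeta}{1-t},\ u,\ v\Big).
\end{equation}
This formula also defines an invariant structure $J_0$, which is integrable by continuity.

\begin{lemma}\label{lem:levi}
Each $J_t$, $0\leq t<1$, is strictly pseudoconvex. The $G$-invariant vector fields on $G/H$ are the multiples of the field defined by $\tau$. This field is a CR vector field if and only if $t=0$.
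\end{lemma}

\begin{proof}
The invariant contact form is given on $\g$ by
\[
\theta(T,T')=\im(T_{11}-T_{00}+T'_{11}-T'_{00}).
\]
For $\xi,\xi'\in\m$ we find
\[
-\theta([\xi,\xi'])=4\im(\bar\zeta\zeta'+\bar\eta\eta')+2\im\sum_i(\bar u_iu_i'+\bar v_iv_i').
\]
Substituting \eqref{eq:J} gives the Levi form
\begin{equation}\label{eq:levi}
-\theta([\xi,J_t\xi])=\frac{4}{1-t}\big(|\zeta+b\bar\eta|^2+|\eta+b\bar\zeta|^2\big)+2|u|^2+2|v|^2,
\end{equation}
which is positive definite.

Invariant vector fields correspond to $H$-fixed vectors in $\g/\h$. The diagonal matrices in $\h$ form the kernel of $\theta$ in the Cartan subalgebra, and $\theta$ is not proportional to a root. Hence $H$ fixes no nonzero vector of $\m$.

Finally, the flow of $\tau$ is right multiplication by $\exp(s\tau)$. On $\m$ it rotates $\eta$ and fixes $\zeta$, $u$ and $v$. This commutes with \eqref{eq:J} exactly when $b=0$.
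\end{proof}

\section{The Bergman kernel of $\Omega_t$}\label{sec:kernel}

We decompose the Bergman space under $G$, and determine the kernel of each summand from a Casimir equation and its formal degree. Throughout, $0<t<1$.

\subsection{Decomposition of the Bergman space}

Let $\HH$ be the space of square-integrable holomorphic $N$-forms on $\Omega_t$. It is a unitary representation of $G$. Since $G$ acts on matrices with determinant one, we may identify $N$-forms equivariantly with holomorphic functions of $Z$ that are homogeneous of degree $-2p-2$.

The orbit $\{x=0\}=\{y=0\}\cap\Omega_t$ is a copy of $G/K=\mathbb B^p\times\mathbb B^1$. Let $\mathcal F_j\subset\HH$ be the subspace of forms vanishing to order at least $j$ along it, and put $\HH_j=\mathcal F_j\ominus\mathcal F_{j+1}$. These spaces are $G$-invariant, and $\HH=\widehat\bigoplus_{j\geq0}\HH_j$.

\begin{lemma}\label{lem:irreducible}
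The representation $\HH_j$ is irreducible and contains $y_1^j$.
\end{lemma}

\begin{proof}
We use Kobayashi's argument \cite{Ko}. The center of $K$ acts by
\[
(z,w,y)\mapsto(e^{\mathrm is}z,\ e^{\mathrm is'}w,\ e^{\mathrm i(s+s')}y),
\]
which defines a bidegree. The elements of $\mathcal F_j$ of bidegree $(j,j)$ are the homogeneous polynomials $q(y)$ of degree $j$. They are square-integrable because $\Omega_t$ is bounded. Elements of $\mathcal F_{j+1}$ have no component of this bidegree, so all these polynomials lie in $\HH_j$.

Let $E\subset\HH_j$ be a nonzero closed invariant subspace. Since $G$ is transitive on $\{x=0\}$, some $f\in E$ has a nonzero term of order $j$ in $y$ at the origin. Averaging over the center of $K$ gives a nonzero $q(y)\in E$. The group $K$ acts irreducibly on these polynomials, so $y_1^j\in E$. Hence $E$ cannot have a nonzero orthogonal complement in $\HH_j$.
\end{proof}

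The homogeneous function corresponding to $y_1^j$ is
\[
Z_{00}^{\mu_1-\mu_2}(Z_{00}Z_{11}-Z_{01}Z_{10})^{\mu_2},\qquad\mu_1=-2p-2-j,\quad\mu_2=j .
\]
It is invariant under the triangular unipotent row and column operations. It is therefore a highest weight vector, of weight $(\mu_1,\mu_2,0,\dots,0)$ for the first factor and $(\mu_1,\mu_2)$ for the second. Up to duality, the infinitesimal character of $\HH_j$ is
\[
(-p-2-j,\ j+p-1,\ p-2,\dots,1,0),\qquad(-2p-1-j,\ j).
\]
With $m=j+p$, the product over roots in \eqref{eq:degree} is a constant multiple of
\begin{equation}\label{eq:D}
D(m)=(2m+1)^2\prod_{i=1}^{p-1}(m-i)(m+1+i).
\end{equation}

\subsection{The exact formula}

\begin{proposition}\label{prop:kernel}
In the chart $Z_{00}=1$, the Bergman kernel of $\Omega_t$ on the diagonal is
\begin{equation}\label{eq:kernel}
\B_t=\frac{C_p}{t^p\,\lambda_1^{2p+2}\,(1-x)}\sum_{j=0}^\infty R_t(j+p)\Big(\frac xt\Big)^j,\qquad R_t(m)=\frac{m(m+1)D(m)}{(1-t)m+1},
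\end{equation}
where $C_p>0$ depends only on $p$.
\end{proposition}

\begin{proof}
Let $\kappa_j(Z)=\sum|f(Z)|^2$, summed over an orthonormal basis of $\HH_j$. By invariance, $\kappa_j$ is a function of $(\lambda_1,\lambda_2)$. It is homogeneous of degree $-2p-2$ in these variables and real analytic for $0<x<t$.

The quadratic Casimir operator of $\mathfrak{gl}_2$, acting holomorphically on the columns of $Z$, is a scalar on $\HH_j$. Holomorphic derivatives annihilate $\bar f$, so $\kappa_j$ is an eigenfunction with the same eigenvalue. Replacing $Z$ by $Z\gamma$, with $Z^*$ held fixed, replaces $A$ by $A\gamma$. The operator thus acts on $\kappa_j$ as it does on a class function of $A\in\mathrm{GL}_2$.

Up to an additive constant, its radial part is
\[
(\lambda_1-\lambda_2)^{-1}\circ\big((\lambda_1\partial_1)^2+(\lambda_2\partial_2)^2\big)\circ(\lambda_1-\lambda_2).
\]
In the same normalization, its eigenvalue on a highest weight vector of weight $(\mu_1,\mu_2)$ is $(\mu_1+1)^2+\mu_2^2$. Using homogeneity, we conclude that $(\lambda_1-\lambda_2)\kappa_j$ is a linear combination of
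\[
\lambda_1^{\mu_1+1}\lambda_2^{\mu_2}\qquad\text{and}\qquad\lambda_1^{\mu_2}\lambda_2^{\mu_1+1}.
\]
The second function is unbounded as $\lambda_2\to0$, so it does not occur. Hence
\[
\kappa_j=c_j\,\lambda_1^{-2p-2}\,\frac{x^j}{1-x},\qquad c_j>0 .
\]

It remains to find $c_j$. Let $e_x\in\HH_j$ represent evaluation at $Z_{\sqrt x}$, so that $\|e_x\|^2=c_jx^j/(1-x)$. For $f\in\HH_j$, the inner integrand in \eqref{eq:integration} is $|\langle g^*f,e_x\rangle|^2$. Thus $\HH_j$ has nonzero square-integrable matrix coefficients, and \eqref{eq:schur} gives
\[
d(\HH_j)=c\,c_j\int_0^tx^{j+p-1}(1-x)\,dx=c\,c_j\,t^m\,\frac{(1-t)m+1}{m(m+1)} .
\]
By \eqref{eq:degree} and \eqref{eq:D}, $c_j=C_pt^{-m}R_t(m)$. Summing over $j$ proves \eqref{eq:kernel}.
\end{proof}

\begin{remark}
The leading singularity of \eqref{eq:kernel} at $Z_{\sqrt x}$ is
\[
C_p\,N!\ \frac{4t^{p+2}}{(1-t)^2}\,(t-x)^{-N-1}.
\]
By \eqref{eq:levi}, the middle factor is the Levi determinant of the defining function $t-x$. This agrees with Fefferman's leading term and gives $C_p=\pi^{-N}$.
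\end{remark}

\subsection{The logarithmic term}

\begin{proposition}\label{prop:log}
The hypersurface $X_t$ is log-flat if and only if $1/(1-t)\in\{2,\dots,p\}$. Otherwise its logarithmic coefficient vanishes nowhere on $X_t$.
\end{proposition}

\begin{proof}
We first check that $\Omega_t$ is pseudoconvex. At the point $[gZ_bg'^{\,T}]$, normalized by $Z_{00}=1$, estimate \eqref{eq:bounds} gives
\[
\lambda_1\leq(1-\sqrt t)^{-2}|g_{00}g'_{00}|^{-2}.
\]
The series in \eqref{eq:kernel} has positive coefficients and tends to infinity as $x\to t$. Hence $\log\B_t$ is a plurisubharmonic exhaustion function. By Lemma~\ref{lem:levi} and Theorem~\ref{thm:local}, the logarithmic coefficient of $X_t$ can therefore be read from \eqref{eq:kernel}.

Put $l=1/(1-t)>1$ and $s=x/t$, and write
\[
R_t(m)=Q(m)+\frac r{m+l},
\]
where $Q$ is a polynomial. The series $\sum_jQ(j+p)s^j$ is rational, with its only pole at $s=1$. On the other hand,
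\[
\sum_{j\geq0}\frac{s^j}{j+p+l}=s^{-p-l}\int_0^s\frac{\sigma^{p+l-1}}{1-\sigma}\,d\sigma=-s^{-p-l}\log(1-s)+a(s),
\]
with $a$ analytic near $s=1$. The logarithmic coefficient is thus $r$ times a nowhere vanishing function.

Finally, $r=0$ exactly when $m(m+1)D(m)$ vanishes at $m=-l$. By \eqref{eq:D}, the zeros of this polynomial in $(-\infty,-1)$ are $-2,\dots,-p$.
\end{proof}

For example, when $p=2$ and $t=1/2$, we obtain the polynomial
\[
R_t(m)=2(2m+1)^2(m-1)m(m+1).
\]

\section{Compact quotients}\label{sec:quotients}

We now prove Theorem~\ref{thm:main}. Let $\Gamma=\Gamma_1\times\Gamma_2$ be a product of torsion-free cocompact lattices in the two factors of $G$, and put
\[
S=\Gamma\backslash G/H .
\]
The manifold $G/H$ is an $S^{2p-1}$-bundle over $G/K$, so it is simply connected. Thus $S$ is compact, with universal cover $G/H$ and deck group $\Gamma$. The structures $J_t$ descend to $S$.

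\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) By Lemma~\ref{lem:levi}, $\tau$ generates a transverse circle action on $S$ that preserves $J_0$. This action rotates the fibres of the sphere bundle, so it is free. Hence $(S,J_0)$ is the unit circle bundle of a polarized manifold $M=S/S^1$. The metric of $M$ is induced by $G$-invariant data, so it is locally homogeneous. The manifold $(S,J_0)$ bounds the disk bundle. For $t>0$, Lemma~\ref{lem:domain} shows that $(S,J_t)$ bounds the relatively compact domain $\Gamma\backslash\Omega_t$ in $\Gamma\backslash\Omega_1$.

(iv) Apply Theorem~\ref{thm:exx} for $t=0$ and Proposition~\ref{prop:log} for $t>0$.

(iii) Let $\mathfrak a_t\supset\g$ be the Lie algebra of CR vector fields on $(G/H,J_t)$. It is finite-dimensional \cite{CM}, and $G$ acts on it. A CR vector field on $S$ lifts to a $\Gamma$-invariant element of $\mathfrak a_t$. By Borel density, this element is $G$-invariant. For $t>0$ it is zero by Lemma~\ref{lem:levi}.

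(ii) If $J_t$ were spherical near a point, then $\g$ would embed in $\mathfrak{su}(1,N)$. This is impossible, since $\g$ has real rank two and $\mathfrak{su}(1,N)$ has real rank one.

By (iii), $J_0$ is not equivalent to any other $J_t$. Let $t,t'>0$, and let $\Phi:(G/H,J_t)\to(G/H,J_{t'})$ be a lift of a CR equivalence of the quotients. Then $\Phi$ normalizes $\Gamma$, so $\g'=\Phi_*\g\subset\mathfrak a_{t'}$ is $\Gamma$-invariant. Borel density gives $[\g,\g']\subset\g'$. The same argument for $\Phi^{-1}$ gives $[\g,\g']\subset\g$.

Let $\mathfrak s$ be a simple ideal of $\g'$. Derivations of $\g'$ preserve $\mathfrak s$, so $[\g,\mathfrak s]\subset\mathfrak s\cap\g$, and $\mathfrak s\cap\g$ is an ideal of $\mathfrak s$. If this ideal were zero, $\mathfrak s$ would consist of $G$-invariant CR vector fields, contrary to Lemma~\ref{lem:levi}. Hence $\mathfrak s\subset\g$, and $\g'=\g$.

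After composing with an element of $G$, we may assume that $\Phi$ fixes the base point. It then induces an automorphism of $\g$ preserving $\h$, $\h\oplus\m$ and the Killing form. This automorphism therefore preserves $\m$, where it intertwines $J_t$ with $J_{t'}$. It also preserves the two simple factors of $\g$, which are not isomorphic. Consequently it preserves the splitting of $\m$ into the $\eta$-plane and the $(\zeta,u,v)$-space.

By \eqref{eq:J}, the block of $J_t$ on the $\eta$-plane has real determinant $(1+t)^2/(1-t)^2$. This number must be the same for $t$ and $t'$, so $t=t'$.
\end{proof}

\section{Parabolic induction}\label{sec:induction}

In this section we express the Bergman function of $Y=\mathbf G\times_PF$ as a differential operator applied to that of $F$. When the base is a projective space, this is related to the inflation principle of Boas--Fu--Straube \cite{BFS}.

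\subsection{Proof of Theorem~\ref{thm:induction}}

Let $\pi:Y\to\mathbf G/P$ be the projection. Choose a character $\nu$ of $P$ that defines a positive line bundle on $\mathbf G/P$, with invariant curvature $\omega_\nu$. Twisting the action on $A$ by $\nu^s$ replaces $\omega_Y$ by $\omega_Y+s\pi^*\omega_\nu$. This form is positive on all of $Y$ for large integers $s$.

At a point where $\omega_Y>0$, each coefficient $a_j(\omega_Y+s\pi^*\omega_\nu)$ is a rational function of $s$, regular at $s=0$. If it vanishes for all large integers $s$, it vanishes at $s=0$. We may therefore assume that $\omega_Y>0$ everywhere.

The direct image of $K_Y\otimes\mathcal A^k$ is the homogeneous bundle with fibre
\[
E_k=H^0(F,K_F\otimes A^k)\otimes\det(\operatorname{Lie}\mathbf G/\operatorname{Lie}P)^* ,
\]
on which $U$ acts trivially. View a section as an equivariant map $\sigma:\mathbf G\to E_k$. Up to a constant independent of $k$, fibre integration gives
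\[
\|\sigma\|^2=\int_{\mathbf G_c}\|\sigma(g)\|_{E_k}^2\,dg ,
\]
where $dg$ is the Haar probability measure. An orthogonal decomposition of $E_k$ into irreducible $R$-modules $E$ therefore gives an orthogonal decomposition of the sections into spaces
\[
V_E=H^0(\mathbf G/P,\ \mathbf G\times_PE).
\]

Let $\mathrm{ev}:V_E\to E$ be evaluation at the identity. By Schur's lemma, $\mathrm{ev}\circ\mathrm{ev}^*$ is a scalar. Taking the trace and integrating over $\mathbf G_c$ shows that this scalar is $\dim V_E/\dim E$.

Kodaira vanishing on $F$ and on $Y$ implies that $\mathbf G\times_PE$ has no higher cohomology. The formulas of Bott \cite{Bott} and Weyl then give
\[
\frac{\dim V_E}{\dim E}=\prod_{\alpha\text{ a root of }U}\frac{(\mu+\rho,\alpha)}{(\rho,\alpha)},
\]
where $\mu$ is the highest weight of $E^*$ and $\rho$ is half the sum of the positive roots.

The Weyl group of $R$ permutes the roots of $U$, so this polynomial in $\mu$ is invariant under its shifted action. By the Harish-Chandra isomorphism, it is the eigenvalue on $E$ of a central element $\mathsf z$ of the enveloping algebra of $\operatorname{Lie}R$. This element is independent of $E$ and $k$. Along $F$ we obtain
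\begin{equation}\label{eq:restriction}
\sum_\sigma|\sigma|^2=\sum_e(\mathsf ze)\,\bar e ,
\end{equation}
where $\sigma$ and $e$ run over orthonormal bases of $H^0(Y,K_Y\otimes\mathcal A^k)$ and $E_k$.

Choose local coordinates on $F$ and a local frame of $A$ in which $h=e^{-\varphi}$. An element of $\operatorname{Lie}R$ acts on $E_k$ as a holomorphic first-order operator whose coefficients are affine in $k$. Thus $\mathsf z$ acts as a holomorphic differential operator $\mathsf z_k$ that is polynomial in $k$. Since $\mathsf z_k$ commutes with multiplication by $\bar e$, the right side of \eqref{eq:restriction} is a constant multiple of
\[
\mathsf z_k\big(e^{k\varphi}\det(g_F)\,\mathcal B_k^F\big).
\]
The operator $e^{-k\varphi}\mathsf z_ke^{k\varphi}$ is again polynomial in $k$. Hence there are differential operators $D_0,\dots,D_d$, independent of $k$, such that locally
\[
\mathcal B_k^Y\big|_F=\sum_{i=0}^dk^iD_i\mathcal B_k^F .
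\]

Log-flatness of $\omega_F$ means that the expansion of $\mathcal B_k^F$ contains no power of $k$ below $k^{-1}$. That expansion can be differentiated, so the same holds for $\mathcal B^Y_k$ along $F$. By $\mathbf G_c$-invariance it holds on all of $Y$. \qed

\subsection{Schubert varieties}

\begin{proof}[Proof of Corollary~\ref{cor:schubert}]
Let $X(w)\subset\mathbf G/P_J$ be smooth. We argue by induction on its dimension, the case of a point being trivial.

Richmond--Slofstra \cite[Theorems 3.3, 3.6, 3.8 and Proposition 4.2]{RS} give a set of simple roots $J'\supset J$ and a parabolic decomposition $w=vu$ with respect to $J'$, with $v\neq1$, having the following properties. Let $I$ be the support of $v$, let $\mathbf G_I$ be the corresponding Levi subgroup, and put $P=\mathbf G_I\cap P_{J'}$. Then $X(w)$ is a fibre bundle over $\mathbf G_I/P$, and its fibre is the smooth $P$-stable Schubert variety $X(u)\subset P_{J'}/P_J$. The simply laced hypothesis is what makes the base homogeneous. If only one simple root outside $J$ occurs in $w$, we take $J'=J$ and $u=1$.

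The open cell of $X(w)$ lies in $\mathbf G_I\cdot X(u)$. Comparing dimensions gives
\[
X(w)=\mathbf G_I\times_PX(u).
\]
The unipotent radical of $P$ is contained in that of $P_{J'}$. It therefore acts trivially on $P_{J'}/P_J$ and on the restricted line bundle. The induced Hermitian metric is invariant under the compact form of $\mathbf G_I$. Its curvature on $X(u)$ is log-flat by induction, so Theorem~\ref{thm:induction} applies.
\end{proof}

\subsection{Picard number one}

\begin{proof}[Proof of Corollary~\ref{cor:picard}]
Homogeneous varieties are covered by Theorem~\ref{thm:exx}. By Pasquier \cite[Theorem 0.1 and \S1.3]{Pa}, any other variety $X$ in the statement has a non-reductive automorphism group. Moreover, it is the closure of an orbit
\[
\mathbf G\cdot[v_1+v_2]\subset\PP(V_1\oplus V_2),
\]
where $v_i$ is a highest weight vector of a fundamental representation $V_i$. If $P$ is the common stabilizer of $[v_1]$ and $[v_2]$, then $\dim X=\dim\mathbf G/P+1$.

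Give $V_1\oplus V_2$ a $\mathbf G_c$-invariant Hermitian product, and let $\omega$ be the Fubini--Study form restricted to $X$. The line $F=\PP(\C v_1\oplus\C v_2)$ is $P$-stable, and $U$ acts trivially on it and on $\mathcal O_F(1)$. Its induced metric is round, hence log-flat.

The map $\mathbf G\times_PF\to X$ is surjective and generically finite, and it pulls $\omega$ back to $\omega_Y$. By Theorem~\ref{thm:induction}, the coefficients $a_j(\omega)$ with $j\geq\dim X+2$ vanish on a dense open subset of $X$. They vanish everywhere by continuity. The last assertion follows from the Matsushima--Lichnerowicz theorem that a Fano manifold with a K\"ahler metric of constant scalar curvature has a reductive automorphism group.
\end{proof}

\section{Further discussion}\label{sec:discussion}

\subsection{The rigidity conjectures}

Theorem~\ref{thm:main} shows that a log-flat structure is not determined by its contact structure and its CR deformation class. The number of log-flat structures in one class can be arbitrarily large. This does not contradict the conjectures of \cite{LS}, since the structures $J_t$ with $t>0$ are not circle invariant. The log-flat parameters in our family are isolated, which is consistent with local rigidity.

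Lu--Shi suggest approaching global rigidity by deducing constant scalar curvature from log-flatness. Corollary~\ref{cor:picard} shows that this implication fails even for Fano manifolds of Picard number one. A proof along these lines must use more of the structure of a symmetric space.

\subsection{Stein fillings}

The domain $\Gamma\backslash\Omega_t$ contains the compact submanifold $\Gamma\backslash G/K$, so it is not Stein. The bounded domain $\Omega_t\subset\C^{2p+1}$ is pseudoconvex, and its Bergman kernel is algebraic at the log-flat values of $t$. However, $X_t$ is only an open part of its boundary. Ramadanov's conjecture for smoothly bounded domains in $\C^N$ is therefore unaffected. It would be interesting to know whether the cancellation in Proposition~\ref{prop:log} can occur on the boundary of a Stein domain.

\end{document}
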